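\documentclass[12pt]{scrartcl}

\usepackage{amsthm, amsmath, amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{On convex domains with no common centre:
torsion, ground state and isoperimetric sets in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how far apart the maximum points of the torsion function and of the
Dirichlet ground state of a convex domain can be, a problem raised by
Benson, Laugesen, Minion and Siudeja. In every dimension $n\ge3$ we show that
the supremum of their distance, divided by the diameter, equals~$1$.

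We also show that two isoperimetric subsets of a convex body, of different
volumes, can be almost a diameter apart.

Both facts follow from a stronger one. The maximum of the ground state, the
largest ball, the Cheeger set and a whole curve of maxima, associated with
affine nonlinearities, can be placed independently of each other near
arbitrary positions in a convex set of codimension two.
\end{abstract}

\section{Introduction}

A convex domain has several natural centres, defined by elliptic equations
or by isoperimetric problems. In familiar examples they lie very close to each
other. The purpose of this paper is to show that, from dimension three on,
their positions can be completely unrelated.
\medskip

We start by fixing the notation. A \emph{convex domain} is a nonempty, bounded,
open and convex set $\Omega\subset\R^n$. We call it \emph{regular} if its
boundary is $C^\infty$ with positive principal curvatures. We write
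$\lambda_1(\Omega)$ for the first Dirichlet eigenvalue. A positive first
eigenfunction is called a ground state. For $\lambda\in[0,\lambda_1(\Omega))$,
let $v_{\lambda,\Omega}\in C^2(\Omega)\cap C(\overline\Omega)$ be the solution,
positive in $\Omega$, of
\begin{equation}\label{EQ}
-\Delta v=1+\lambda v\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\partial\Omega,
\end{equation}
and let $M_\lambda(\Omega):=\max v_{\lambda,\Omega}$. For $\theta\in[0,1)$, we
denote by $X_\theta(\Omega)$ the set of maximum points of
$v_{\theta\lambda_1(\Omega),\Omega}$.

The value $\theta=0$ gives the torsion function, and the ground state is
recovered, after normalization, as $\theta\to1$. Each of these two functions has
a single maximum point, by analyticity and the concavity theorems
in~\cite{BL, Ke}. We call these points $x_{\rm tor}(\Omega)$ and
$x_{\rm eig}(\Omega)$.
\medskip

Cima and Derrick~\cite{CD} were led to conjecture that the maximum point of a
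positive solution of $-\Delta u=f(u)$ in a convex domain, with zero boundary
values, does not depend on~$f$. Benson, Laugesen, Minion and
Siudeja~\cite{BLMS} disproved this by showing that
$x_{\rm tor}\ne x_{\rm eig}$ in a half-disk and in an isosceles right triangle.
In their examples the two points are nevertheless extremely close, and they
posed the problem of quantifying this closeness in terms of the domain and of
the nonlinearity.

Some constraints are known. Both points lie in the ``heart'' of the domain, a
set defined by moving planes~\cite{BMS}. In the plane, the value of the torsion
function at $x_{\rm eig}$ is comparable to its maximum~\cite{RS}. In the other
direction, Beck~\cite{Be} constructed long planar domains in which the distance
between the two points is a fixed small fraction of the diameter. Our first
result finds the optimal fraction in all higher dimensions.

\begin{theorem}[Separation of the maxima]\label{TH1}
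Let $n\ge3$. Then
$$ \sup_\Omega\frac{|x_{\rm tor}(\Omega)-x_{\rm eig}(\Omega)|}{\diam\Omega}=1,$$
where the supremum is taken over the regular convex domains of $\R^n$.
\end{theorem}

Next we consider isoperimetric sets. For $V\in(0,|\Omega|)$, these are the
solutions of
\begin{equation}\label{ISO}
\min\big\{P(E)\;:\;E\subseteq\Omega,\ |E|=V\big\},
\end{equation}
where $P$ is the perimeter in $\R^n$ and sets are identified up to measure zero.
Every largest ball of $\Omega$ solves~\eqref{ISO} for its own volume. So does
the Cheeger set, that is, the minimizer of
$$ h(\Omega):=\min\big\{P(E)/|E|\;:\;E\subseteq\Omega,\ |E|>0\big\}.$$
By~\cite{AC, CCN}, the Cheeger set of a convex domain is unique and convex.

Stredulinsky and Ziemer~\cite{SZ} proved that the solutions of~\eqref{ISO} are
nested as $V$ increases from the volume of the union of the largest balls,
provided that $n=2$ or that a largest ball touches $\partial\Omega$ along a
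great circle. In any convex domain, nestedness holds from the volume of the
Cheeger set on~\cite{ACC}. We refer to~\cite{BDG} for the analogous fact for
drops in convex potentials, and to~\cite{Ro} for bodies of revolution without the
great circle condition. The next result shows that, in general, much more than
the inclusion of one minimizer in another can fail.

\begin{theorem}[Disjoint isoperimetric sets]\label{TH2}
Let $n\ge3$ and $\eta\in(0,1)$. There exist a regular convex domain
$\Omega\subset\R^n$ and volumes $V_1<V_2$ for which~\eqref{ISO} has unique
solutions $E_1$ and $E_2$, and
$$\dist(E_1,E_2)\ge(1-\eta)\diam\Omega.$$
Here $E_1$ is the largest ball and $E_2$ is the Cheeger set of $\Omega$.
\end{theorem}

Both theorems are special cases of our main result.

\begin{theorem}[Independence of the centres]\label{TH3}
Let $n\ge3$ and let $D\subset\R^{n-2}$ be a convex domain. Choose any points
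$p_{\rm eig}$, $p_{\rm in}$, $p_{\rm Ch}\in\overline D$, any $\theta_0\in(0,1)$
and any continuous curve $\gamma:[0,\theta_0]\to\overline D$.

Then, for every $\eta>0$, there is a regular convex domain $\Omega\subset\R^n$,
at Hausdorff distance less than $\eta$ from $D\times\{0\}$, such that:
\begin{itemize}
\item[(i)] $X_\theta(\Omega)\subset B_\eta(\gamma(\theta),0)$ for every
$\theta\in[0,\theta_0]$;
\item[(ii)] $x_{\rm eig}(\Omega)\in B_\eta(p_{\rm eig},0)$;
\item[(iii)] every largest ball of $\Omega$ is contained in $B_\eta(p_{\rm in},0)$;
\item[(iv)] the Cheeger set of $\Omega$ is contained in $B_\eta(p_{\rm Ch},0)$.
\end{itemize}
\end{theorem}

For instance, in a convex domain of $\R^3$, the maximum of the solution
of~\eqref{EQ} can pass from one end of the domain to the other and back as many
times as one wishes while $\lambda$ increases.

The idea of the proof is as follows. In a long domain with slowly varying
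planar sections, each centre selects the section that is best according to its
own criterion. We take sections close to a long strip, because the four criteria
then respond to different length scales. The largest ball sees the width at the
middle of the section. The solution of~\eqref{EQ} sees an average of the width
at scale one, with a weight that depends on $\lambda$. The ground state is
confined by a very slight tapering of the strip. The Cheeger constant ignores
this tapering and sees the total length. These four features can be adjusted
separately without losing convexity.

Reducing a long or thin domain to its sections is a classical method in spectral
theory, see~\cite{GJ, FS, BF}, and it is applied to the torsion function
in~\cite{Be}. What is specific here is the choice of the sections. They need two
dimensions, and we make no claim about the optimal constant in
Theorem~\ref{TH1} for $n=2$.
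\medskip

Section~\ref{RED} contains the reduction to the sections, in the form that we
need. Theorem~\ref{TH3} is proved in Section~\ref{PR3}, and
Theorems~\ref{TH1} and~\ref{TH2} are deduced from it in Section~\ref{PR12}.

\section{Long domains and their sections}\label{RED}

We shall repeatedly use the following form of the maximum principle. Let $O$ be
a bounded open set, and let $w$, $W\in C^2(O)\cap C(\overline O)$, with $W>0$ in
$\overline O$. Then, for $m\ge0$,
\begin{equation}\label{MP}
\begin{split}
&\mbox{if $-\Delta w\le\lambda w$ and $-\Delta W>\lambda W$ in $O$,
and $w\le mW$ on $\partial O$,}\\
&\mbox{then $w\le mW$ in $O$.}
\end{split}
\end{equation}
Indeed, otherwise $m':=\max(w/W)>m$ is attained at an interior point. At that point
$w-m'W$ has a maximum, while $-\Delta(w-m'W)<\lambda(w-m'W)=0$, which is
impossible.

In a convex domain $G$ with $\lambda<\lambda_1(G)$, one can take as $W$ the
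ground state of a slightly larger domain. It follows that $M_\lambda(G)$ is
monotone in $G$ and continuous in $\lambda$. Since
$M_\lambda(tG)=t^2M_{t^2\lambda}(G)$, it is jointly continuous in $\lambda$ and
in the convex domain $G$, for the Hausdorff distance. By monotonicity and
scaling, $\lambda_1(G)$, $h(G)$ and the inradius $r(G)$ are continuous too.

We write points of $\R^n$ as $(Y,x)\in\R^{n-2}\times\R^2$, and we set
$Q_R(Y):=Y+(-R,R)^{n-2}$.

\begin{lemma}\label{DEC}
Let $G\subset\R^2$ be a convex domain and let $\bar\lambda<\lambda_1(G)$. There
exist $C$, $\alpha>0$, depending only on $G$, $\bar\lambda$ and $n$, with the
following property. Let $O\subseteq Q_R(Y_0)\times G$ be open, let
$\lambda\le\bar\lambda$ and $A\ge0$, and let $w\in C^2(O)\cap C(\overline O)$
satisfy
$$-\Delta w\le\lambda w\ \mbox{ and }\ w\le A\ \mbox{ in }O,\qquad
w\le0\ \mbox{ on }\partial O\cap\big(Q_R(Y_0)\times\R^2\big).$$
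Then $w(Y_0,x)\le CAe^{-\alpha R}$ whenever $(Y_0,x)\in O$.
\end{lemma}

\begin{proof}
We may assume that $Y_0=0$. Take a convex domain $G'\supset\overline G$ with
$\lambda_1(G')>\bar\lambda$, and a ground state $\varphi$ of $G'$ with
$\varphi\ge1$ in $\overline G$. Choose $\alpha>0$ with
$\lambda_1(G')-(n-2)\alpha^2>\bar\lambda$. The claim follows from~\eqref{MP} with
$$W(Y,x):=\varphi(x)\prod_{i=1}^{n-2}\cosh(\alpha Y_i)\qquad\mbox{and}\qquad
m:=\frac{A}{\cosh(\alpha R)}.$$
\end{proof}

Now let $\{K_y\}_{y\in\overline D}$ be a family of planar convex domains that
contain the origin and depend continuously on $y$. For $\e>0$ we set
$$K^\e:=\big\{(Y,x)\;:\;\e Y\in D,\ x\in K_{\e Y}\big\},$$
and we suppose that $\Omega^\e$ are convex domains with
\begin{equation}\label{SAND}
K^\e\subseteq\Omega^\e\subseteq K^\e+B_\e.
\end{equation}
Let $\Pi$ be the nearest point projection onto $\overline D$. By uniform
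continuity, there are $\sigma_\e\to0$ such that
\begin{equation}\label{SEC}
(Y,x)\in\Omega^\e\quad\Longrightarrow\quad |\e Y-\Pi(\e Y)|\le\e^2
\ \mbox{ and }\ x\in(1+\sigma_\e)K_{\Pi(\e Y)}.
\end{equation}
Moreover, fix $\sigma\in(0,1)$, $R>0$ and $y_1\in D$, and suppose that
$\e Y_\e\to y_0\in\overline D$. Then, for small $\e$,
\begin{align}
\Omega^\e\cap\big(Q_R(Y_\e)\times\R^2\big)&\subseteq
Q_R(Y_\e)\times(1+\sigma)K_{y_0},\label{OUT}\\
Q_R(y_1/\e)\times(1-\sigma)K_{y_1}&\subseteq\Omega^\e.\label{INN}
\end{align}
We define
$$\lambda_*:=\min_{y\in\overline D}\lambda_1(K_y),\qquad
h_*:=\min_{y\in\overline D}h(K_y).$$

\begin{proposition}\label{LOC}
As $\e\to0$, we have $\lambda_1(\Omega^\e)\to\lambda_*$. Suppose also that,
along a sequence $\e\to0$, we have $(Y_\e,x_\e)\in\Omega^\e$ and
$\e Y_\e\to y_0$.
\begin{itemize}
\item[(a)] If $(Y_\e,x_\e)$ maximizes the ground state of $\Omega^\e$, then
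$\lambda_1(K_{y_0})=\lambda_*$.
\item[(b)] If $0\le\lambda_\e\to\lambda<\lambda_*$ and $(Y_\e,x_\e)$ maximizes
$v_{\lambda_\e,\Omega^\e}$, then $y_0$ maximizes $y\mapsto M_\lambda(K_y)$ in
$\overline D$.
\item[(c)] If $(Y_\e,x_\e)$ is the centre of a largest ball of $\Omega^\e$, then
$y_0$ maximizes $y\mapsto r(K_y)$ in $\overline D$.
\end{itemize}
Finally, let $p\in\overline D$ and $\rho>0$.
\begin{itemize}
\item[(d)] If $h(K_y)>h_*$ for all $y\in\overline D$ with $|y-p|\ge\rho$, then
for small $\e$ the Cheeger set of $\Omega^\e$ lies in $\{|\e Y-p|\le6\rho\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By~\eqref{INN},
$$\limsup_{\e\to0}\lambda_1(\Omega^\e)\le
\frac{\lambda_1(K_{y_1})}{(1-\sigma)^2}+\frac{(n-2)\pi^2}{4R^2}.$$
Since $y_1$, $\sigma$ and $R$ are arbitrary, this upper limit is at most
$\lambda_*$. Let $u_\e$ be the ground state with maximum $1$, attained at
$(Y_\e,x_\e)$. Take any subsequence along which $\e Y_\e\to y_0$ and
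$\lambda_1(\Omega^\e)\to\ell$.

Suppose that $\ell<\lambda_1(K_{y_0})$. For small $\sigma$ we can then apply
Lemma~\ref{DEC} to $u_\e$, with $G=(1+\sigma)K_{y_0}$ and with $O$ equal to the
left hand side of~\eqref{OUT}. This gives $1\le Ce^{-\alpha R}$ for every $R$,
which is false. Hence $\lambda_*\le\lambda_1(K_{y_0})\le\ell\le\lambda_*$. This
proves~(a) and the convergence of the eigenvalues.

(b) Put $v_\e:=v_{\lambda_\e,\Omega^\e}$ and $A_\e:=\max v_\e$. Let
$G:=(1+\sigma)K_{y_0}$, with $\sigma$ so small that $\lambda<\lambda_1(G)$. We
apply Lemma~\ref{DEC} to $v_\e(Y,x)-v_{\lambda_\e,G}(x)$, in the same set $O$ as
above, and find
$$A_\e\le M_{\lambda_\e}(G)+CA_\e e^{-\alpha R}.$$
For large $R$ the last term can be absorbed on the left. Letting $\e\to0$, then
$R\to\infty$ and then $\sigma\to0$, we get
$\limsup A_\e\le M_\lambda(K_{y_0})$.

Now let $y_1\in D$ and $G:=(1-\sigma)K_{y_1}$. We apply Lemma~\ref{DEC} to
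$v_{\lambda_\e,G}(x)-v_\e(Y,x)$ in the cylinder in~\eqref{INN}, and find
$$M_{\lambda_\e}(G)-A_\e\le CM_{\lambda_\e}(G)\,e^{-\alpha R}.$$
The same limits give $\liminf A_\e\ge M_\lambda(K_{y_1})$. Thus
$M_\lambda(K_{y_1})\le M_\lambda(K_{y_0})$ for all $y_1\in D$, and, by
continuity, for all $y_1\in\overline D$.

(c) The section of a ball through its centre is a disk of the same radius.
Hence $\limsup r(\Omega^\e)\le r(K_{y_0})$ by~\eqref{OUT}. On the other hand,
\eqref{INN} gives $\liminf r(\Omega^\e)\ge r(K_{y_1})$ for every $y_1\in D$.

(d) Use as a competitor the product of $Q_R(y_1/\e)$ with the Cheeger set of
$(1-\sigma)K_{y_1}$. Its ratio of perimeter to volume is
$h(K_{y_1})/(1-\sigma)+(n-2)/R$. Therefore $\limsup h(\Omega^\e)\le h_*$.

Let $E$ be the Cheeger set of $\Omega^\e$ and let $E_Y\subset\R^2$ be its
sections. By slicing and by~\eqref{SEC},
$$h(\Omega^\e)\,|E|=P(E)\ge\int P(E_Y)\,dY\ge
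\frac1{1+\sigma_\e}\int h\big(K_{\Pi(\e Y)}\big)\,|E_Y|\,dY.$$
The continuous function $h(K_y)-h_*$ is nonnegative, and it is bounded away from
zero where $|y-p|\ge\rho$. Consequently the set
$E':=E\cap\{|\e Y-p|<2\rho\}$ satisfies $|E'|/|E|\to1$.

For small $\e$ we thus have $|E\setminus E'|<2^{-n}|E'|$. Let $Z=(Y,x)\in E$. As
$E$ is convex, it contains $(Z+E')/2$. This set has volume $2^{-n}|E'|$, so it
meets $E'$. Hence $Z=2Z'-Z''$ with $Z'$, $Z''\in E'$, and therefore
$|\e Y-p|\le6\rho$.
\end{proof}

\section{Proof of Theorem~\ref{TH3}}\label{PR3}

We fix
$$\rho:=\frac\eta{10},\qquad\Lambda:=\frac{1+\theta_0}2\cdot\frac{\pi^2}4
<\frac{\pi^2}4,$$
and we extend $\gamma$ by the constant $\gamma(\theta_0)$ to the right of
$\theta_0$. Points of $\R^2$ are written as $x=(s,z)$.

\subsection{Construction of the sections}

For $k\ge0$ and $\lambda\in[0,\Lambda]$, let
\begin{equation}\label{MULT}
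m_k(\lambda):=\frac{\cos\sqrt\lambda}{\cosh\sqrt{k^2-\lambda}}.
\end{equation}
This is well defined: $\omega\mapsto\cosh\sqrt\omega$ is an entire function whose
zeros, all simple, are $-(j+\frac12)^2\pi^2$, $j=0,1,\dots$ We shall see that
$m_k(\lambda)$ measures how the solution of~\eqref{EQ} in a strip responds to
an oscillation of the width with frequency $k$.

\begin{lemma}\label{DENSE}
The pairs $(m_k,1)$, $k\ge0$, span a dense subspace of $C([0,\Lambda])\times\R$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite signed measure on $[0,\Lambda]$ and let $c\in\R$, with
$\int m_k\,d\nu+c=0$ for all $k\ge0$. By the Hahn--Banach theorem, it suffices to
show that $\nu=0$ and $c=0$.

Letting $k\to\infty$ gives $c=0$. Put $d\tilde\nu:=\cos\sqrt\lambda\,d\nu$. The
function
$$\Phi(\zeta):=\int\frac{d\tilde\nu(\lambda)}{\cosh\sqrt{\zeta-\lambda}}$$
is holomorphic in the complement of the disjoint intervals
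$I_j:=[0,\Lambda]-(j+\frac12)^2\pi^2$. This complement is connected and $\Phi=0$
on $[0,\infty)$, so $\Phi$ vanishes identically.

We have
$$\frac1{\cosh\sqrt\omega}=\frac\pi{\omega+\pi^2/4}+N(\omega),$$
with $N$ holomorphic in $\{\operatorname{Re}\omega>-9\pi^2/4\}$. Hence, for
$\zeta\notin I_0$ close to $I_0$,
$$\pi\int\frac{d\tilde\nu(\lambda)}{\zeta+\pi^2/4-\lambda}
=-\int N(\zeta-\lambda)\,d\tilde\nu(\lambda).$$
The left hand side is holomorphic outside $I_0$, and the right hand side is
holomorphic in a neighbourhood of $I_0$. So the left hand side extends to an
entire function. It tends to zero at infinity, hence it is zero. Expanding it at
infinity, we see that all the moments of $\tilde\nu$ vanish. Thus $\tilde\nu=0$,
and so $\nu=0$.
\end{proof}

Applying Lemma~\ref{DENSE} to each coordinate, we find $k_1,\dots,k_J\ge0$ and
$c_1,\dots,c_J\in\R^{n-2}$ such that
$$\Gamma(\lambda):=\sum_{j=1}^Jm_{k_j}(\lambda)\,c_j\qquad\mbox{and}\qquad
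q:=\sum_{j=1}^Jc_j$$
satisfy
\begin{equation}\label{APPR}
\big|\Gamma(\lambda)-\gamma(4\lambda/\pi^2)\big|<\rho\ \mbox{ for all }
\lambda\in[0,\Lambda],\qquad |q-p_{\rm in}|<\rho.
\end{equation}
We define
$$\psi(y,s):=-|y|^2+2\sum_{j=1}^J(c_j\cdot y)\cos(k_js)-As^2.$$
In $\overline D\times\R$ we have $D^2_y\psi=-2\,\mathrm{Id}$,
$|\partial_s\nabla_y\psi|\le C_0$ and $\partial_s^2\psi\le C_0-2A$, with $C_0$
independent of $A$. We fix $A$ so large that $\psi$ is concave there. We also set
$$a(y):=2-\frac{|y-p_{\rm eig}|^2}{(\diam D)^2},\qquad
b(y):=2-\frac{|y-p_{\rm Ch}|^2}{(\diam D)^2}.$$
These functions are concave and take values in $[1,2]$ on $\overline D$.

For a large parameter $L$, we put $\delta:=L^{-5}$ and
\begin{equation}\label{KY}
\begin{split}
g(y,s)&:=1+\delta\,\psi(y,s)-L^{-5/2}\big(|s|-La(y)\big)_+,\\
K_y&:=\big\{(s,z)\in\R^2\;:\;|s|<3Lb(y),\ |z|<g(y,s)\big\}.
\end{split}
\end{equation}
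From now on, the constants $C$ and the error terms as $L\to\infty$ are uniform
in $y\in\overline D$ and $\lambda\in[0,\Lambda]$. We have
\begin{equation}\label{GB}
\begin{split}
1-CL^{-3/2}\le g(y,s)\le1+C\delta\qquad&\mbox{for }|s|\le6L,\\
g(y,s)\ge1-CL^{-3}\qquad&\mbox{for }|s|\le La(y).
\end{split}
\end{equation}
The function $g$ is concave in $(y,s)$ and even in $s$. Hence, for large $L$,
each $K_y$ is a convex domain symmetric in both axes, $K_y$ depends continuously
on $y$, and
\begin{equation}\label{CONV}
\mbox{the set $K^\e$ is convex for every $\e>0$.}
\end{equation}

\subsection{Barriers and estimates for the sections}

\begin{lemma}\label{ML}
For large $L$ we have $\lambda_1(K_y)>\Lambda$ and, for $\lambda\in[0,\Lambda]$,
$$M_\lambda(K_y)=M^0_{\lambda,L}-\delta\,\kappa_\lambda\,|y-\Gamma(\lambda)|^2
+O(\delta/L),$$
where $M^0_{\lambda,L}$ does not depend on $y$, and $\kappa_\lambda\ge1$ depends
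only on $\lambda$.
\end{lemma}

\begin{proof}
Fix $\mu\in(\sqrt\Lambda,\pi/2)$ and $\alpha>0$ with $\mu^2-\alpha^2>\Lambda$.
By~\eqref{GB}, $K_y$ lies in the strip $\{|z|<1+C\delta\}$. So, for large $L$, we
have $\lambda_1(K_y)>\Lambda$, and $\cos(\mu z)$ is bounded below by a positive
constant in $K_y$.

Let $v:=v_{\lambda,K_y}$. If $C$ is large, then
$(-\Delta-\lambda)(C\cos(\mu z))\ge1$ in $K_y$. By~\eqref{MP}, applied to
$v-C\cos(\mu z)$, we get
\begin{equation}\label{VB}
0\le v\le C.
\end{equation}
We also use the theorem of Berestycki and Nirenberg~\cite{BN}: in a bounded domain
that is convex in one direction and symmetric about the orthogonal hyperplane, a
positive solution of $-\Delta v=f(v)$ with zero boundary values and $f$ Lipschitz
is symmetric, and decreases away from that hyperplane. Applying this in both
coordinate directions, we obtain
\begin{equation}\label{ORIG}
M_\lambda(K_y)=v(0,0).
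\end{equation}

We now build an approximate solution. Let
$$U(z):=\frac1\lambda\left(\frac{\cos(\sqrt\lambda\,z)}{\cos\sqrt\lambda}-1\right),
\qquad\beta:=-U'(1)=\frac{\tan\sqrt\lambda}{\sqrt\lambda}\ge1,$$
with $U=(1-z^2)/2$ and $\beta=1$ for $\lambda=0$. Then $-U''=1+\lambda U$ and
$U(\pm1)=0$. For $k\in\R$, the function
$$H_k(s,z):=\cos(ks)\,\frac{\cosh\big(z\sqrt{k^2-\lambda}\big)}
{\cosh\sqrt{k^2-\lambda}}$$
is smooth in all variables, solves $-\Delta H_k=\lambda H_k$ in $\R^2$, and equals
$\cos(ks)$ for $z=\pm1$. Therefore
$$\Psi:=-|y|^2H_0+2\sum_{j=1}^J(c_j\cdot y)H_{k_j}
+A\,\partial_k^2H_k\big|_{k=0}$$
solves $-\Delta\Psi=\lambda\Psi$ and satisfies $\Psi(s,\pm1)=\psi(y,s)$. In
addition,
\begin{equation}\label{PB}
|\Psi|+|\partial_z\Psi|\le CL^2\qquad\mbox{for $|s|\le L$ and $|z|\le2$.}
\end{equation}
By~\eqref{MULT},
\begin{equation}\label{PZ}
\Psi(0,0)=\frac{-|y|^2+2\,\Gamma(\lambda)\cdot y}{\cos\sqrt\lambda}
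+A\,\partial_k^2H_k(0,0)\big|_{k=0}.
\end{equation}

Consider $w:=v-U-\delta\beta\Psi$ in $O:=K_y\cap\{|s|<L\}$. It solves
$-\Delta w=\lambda w$. Since $a\ge1$, the upper and lower sides of $O$ are
$z=\pm(1+\delta\psi)$. On these sides, by Taylor's formula and~\eqref{PB},
$$v=0,\qquad U=-\delta\beta\psi+O(\delta^2L^4),\qquad
\delta\beta\Psi=\delta\beta\psi+O(\delta^2L^4),$$
and so $|w|\le C\delta^2L^4$. On the sides $|s|=L$ we have $|w|\le C$,
by~\eqref{VB} and~\eqref{PB}. Thus, for $C$ large, the barrier
$$W:=C\cos(\mu z)\,\big(\delta^2L^4+e^{-\alpha L}\cosh(\alpha s)\big)$$
satisfies $|w|\le W$ on $\partial O$. Also $-\Delta W>\lambda W$ in $O$, by the
choice of $\mu$ and $\alpha$. Applying~\eqref{MP} to $\pm w$, we conclude that
$$|w(0,0)|\le C\big(\delta^2L^4+e^{-\alpha L}\big)\le C\delta/L.$$
Together with~\eqref{ORIG} and~\eqref{PZ}, this proves the lemma, with
$\kappa_\lambda:=\beta/\cos\sqrt\lambda$.
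\end{proof}

\begin{lemma}\label{THREE}
For large $L$,
\begin{align}
\lambda_1(K_y)&=\frac{\pi^2}4+\frac{\pi^2}{4L^2a(y)^2}+o(L^{-2}),\label{EIG}\\
h(K_y)&=1+\frac\pi{12\,L\,b(y)}+O(L^{-3/2}),\label{CHE}\\
r(K_y)&=1+\delta\big(|q|^2-|y-q|^2\big).\label{RAD}
\end{align}
\end{lemma}

\begin{proof}
Write $a=a(y)$. By~\eqref{GB}, $K_y$ contains a rectangle with half-sides $La$ and
$1-CL^{-3}$. This gives the upper bound in~\eqref{EIG}.

For the lower bound, let $u\in C_c^\infty(K_y)$. We use the Poincar\'e inequality
on vertical segments, and the inequality $g^{-2}\ge1+2(1-g)$. Recalling~\eqref{KY}
and that $\psi$ is bounded above, we get
\begin{equation}\label{VERT}
\int|\partial_zu|^2\ge\int\frac{\pi^2}{4g^2}\,u^2\ge
\int\left(\frac{\pi^2}4-C\delta+L^{-5/2}(|s|-La)_+\right)u^2.
\end{equation}
Fix $\sigma\in(0,1)$ and put $\omega:=\pi/(2a+4\sigma)$. Let
$f(t):=\cos(\omega t)$ for $|t|\le a+\sigma$, and continue $f$ to a positive
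$C^1$ function on $\R$ by decaying exponentials. Their rate of decay is
$\omega\cot(\omega\sigma)\le1/\sigma$. If
$\sigma L^{1/2}\ge\sigma^{-2}+\pi^2/4$, it follows that
$$-f''+L^{1/2}(|t|-a)_+\,f\ge\omega^2f\qquad\mbox{a.e. in }\R.$$
Let $\phi\in C_c^\infty(\R)$. We multiply this inequality by $\phi^2/f$,
integrate by parts and use $f'\,(\phi^2/f)'\le|\phi'|^2$. This gives
$$\int|\phi'|^2+L^{1/2}(|t|-a)_+\,\phi^2\,dt\ge\omega^2\int\phi^2\,dt.$$
Now we take $\phi(t):=u(Lt,z)$, integrate in $z$ and combine the result
with~\eqref{VERT}. We obtain
$$\lambda_1(K_y)\ge\frac{\pi^2}4-C\delta+\frac{\pi^2}{4L^2(a+2\sigma)^2}.$$
Since $\sigma$ is arbitrary, \eqref{EIG} follows.

By~\cite{KLR}, the Cheeger constant of a planar convex domain is $1/t$, where $t$
is the distance at which the inner parallel set has area $\pi t^2$. For a
rectangle with half-sides $\ell\ge d$, this means that $t\in(0,d)$ and
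$4(\ell-t)(d-t)=\pi t^2$. For $d\in[1/2,2]$ and large $\ell$, we deduce that
$$\frac1t=\frac1d+\frac\pi{4\ell}+O(\ell^{-2}).$$
By~\eqref{GB}, $K_y$ lies between two such rectangles, with $\ell=3Lb(y)$ and
$d=1+O(L^{-3/2})$. Thus~\eqref{CHE} follows from the monotonicity of $h$.

Finally, $g(y,\cdot)$ is even and concave, so $r(K_y)\le g(y,0)$. For $|s|\le2$ we
have $g(y,s)\ge g(y,0)-C\delta s^2$, and hence $s^2+g(y,s)^2\ge g(y,0)^2$ if $L$ is
large. So $K_y$ contains the disk of radius $g(y,0)$ centred at the origin.
Therefore $r(K_y)=g(y,0)=1+\delta\psi(y,0)$, which is~\eqref{RAD}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH3}}

We first choose $L$. By~\eqref{EIG}, $\lambda_*\to\pi^2/4$ as $L\to\infty$. Hence,
by~\eqref{APPR} and the uniform continuity of $\gamma$, for large $L$ we have
\begin{equation}\label{GAM}
\theta\lambda_*\le\Lambda\quad\mbox{and}\quad
|\Gamma(\theta\lambda_*)-\gamma(\theta)|<2\rho\qquad
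\mbox{for all }\theta\in[0,\theta_0].
\end{equation}
We claim that, if $L$ is large enough, then for all $y\in\overline D$ and
$\theta\in[0,\theta_0]$,
\begin{align}
|y-\gamma(\theta)|\ge5\rho\quad&\Longrightarrow\quad
M_{\theta\lambda_*}(K_y)<M_{\theta\lambda_*}(K_{\gamma(\theta)}),\label{S1}\\
|y-p_{\rm eig}|\ge\rho\quad&\Longrightarrow\quad
\lambda_1(K_y)>\lambda_1(K_{p_{\rm eig}}),\label{S2}\\
|y-p_{\rm in}|\ge3\rho\quad&\Longrightarrow\quad
r(K_y)<r(K_{p_{\rm in}}),\label{S3}\\
|y-p_{\rm Ch}|\ge\rho\quad&\Longrightarrow\quad
h(K_y)>h(K_{p_{\rm Ch}}).\label{S4}
\end{align}
Indeed, if $|y-\gamma(\theta)|\ge5\rho$, then~\eqref{GAM} gives
$$|y-\Gamma(\theta\lambda_*)|^2-|\gamma(\theta)-\Gamma(\theta\lambda_*)|^2
\ge9\rho^2-4\rho^2,$$
and~\eqref{S1} follows from Lemma~\ref{ML}. Similarly, \eqref{S3} follows
from~\eqref{RAD} and~\eqref{APPR}. The implications~\eqref{S2} and~\eqref{S4}
follow from~\eqref{EIG}, \eqref{CHE} and the definitions of $a$ and $b$. We fix
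such an $L$ once and for all.

Every convex domain can be approximated from outside by regular ones,
see~\cite[Section~3.4]{Sc}. Thanks to~\eqref{CONV}, we can therefore choose regular
convex domains $\Omega^\e$ that satisfy~\eqref{SAND}. We show that
$$\Omega:=\e\,\Omega^\e$$
has the required properties when $\e$ is small.

The sections $K_y$ are uniformly bounded. So $\e x\to0$ uniformly for
$(Y,x)\in\Omega^\e$, and $\Omega$ converges to $D\times\{0\}$ in the Hausdorff
distance. Note also that the sets $X_\theta$, the point $x_{\rm eig}$, the largest
balls and the Cheeger set all commute with dilations.

Suppose that~(i) fails along a sequence $\e\to0$. Then there are
$\theta_\e\in[0,\theta_0]$ and $(Y_\e,x_\e)\in X_{\theta_\e}(\Omega^\e)$ such that
$(\e Y_\e,\e x_\e)\notin B_\eta(\gamma(\theta_\e),0)$. Along a subsequence,
$\theta_\e\to\theta$ and $\e Y_\e\to y_0\in\overline D$, and
$$|y_0-\gamma(\theta)|\ge\eta=10\rho.$$
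On the other hand, $\theta_\e\lambda_1(\Omega^\e)\to\theta\lambda_*<\lambda_*$. By
Proposition~\ref{LOC}(b), $y_0$ maximizes $M_{\theta\lambda_*}(K_y)$. This
contradicts~\eqref{S1}, and proves~(i).

In the same way, (ii) follows from Proposition~\ref{LOC}(a) and~\eqref{S2}.
Since $r(\Omega)\to0$, property~(iii) follows from Proposition~\ref{LOC}(c)
and~\eqref{S3}. Lastly, \eqref{S4} is the hypothesis of Proposition~\ref{LOC}(d)
with $p=p_{\rm Ch}$, and $6\rho<\eta$. This gives~(iv) and ends the proof of
Theorem~\ref{TH3}.

\section{Proof of Theorems~\ref{TH1} and~\ref{TH2}}\label{PR12}

Let $D$ be the unit ball of $\R^{n-2}$, let $e\in\partial D$ and let
$\tau\in(0,1)$. We apply Theorem~\ref{TH3}, with $\tau$ in place of $\eta$, to
$$\gamma\equiv e,\qquad p_{\rm in}:=e,\qquad p_{\rm eig}:=p_{\rm Ch}:=-e.$$
We obtain a regular convex domain $\Omega$ with $\diam\Omega\le2+2\tau$. Let $E_1$
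be a largest ball of $\Omega$ and let $E_2$ be its Cheeger set. Then
\begin{equation}\label{FAR}
\frac{|x_{\rm tor}(\Omega)-x_{\rm eig}(\Omega)|}{\diam\Omega}
\ge\frac{1-\tau}{1+\tau}\qquad\mbox{and}\qquad
\frac{\dist(E_1,E_2)}{\diam\Omega}\ge\frac{1-\tau}{1+\tau}.
\end{equation}
Letting $\tau\to0$ in the first inequality proves Theorem~\ref{TH1}.

For Theorem~\ref{TH2}, we choose $\tau$ with $(1-\tau)/(1+\tau)\ge1-\eta$ and set
$V_i:=|E_i|$. The largest ball is unique. Indeed, if there were two, then by
strict convexity the closed ball of the same radius centred at the midpoint of
their centres would be contained in $\Omega$, and it could be enlarged. By the
equality case of the isoperimetric inequality, $E_1$ is therefore the only
solution of~\eqref{ISO} with $V=V_1$.

The solutions of~\eqref{ISO} with $V=V_2$ are Cheeger sets, so $E_2$ is the only
one. Finally, by the isoperimetric inequality,
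$$n|B_1|^{1/n}\,V_2^{-1/n}\le\frac{P(E_2)}{|E_2|}\le\frac{P(E_1)}{|E_1|}
=n|B_1|^{1/n}\,V_1^{-1/n},$$
and thus $V_1\le V_2$. Equality would force $E_1=E_2$, which is excluded
by~\eqref{FAR}. Theorem~\ref{TH2} is proved.

\end{document}
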